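# Deciding the characteristics at infinity of blinking fractal models of growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeyev modelled a seasonal forest by a blinking fractal and counted its trees and branches at infinite steps expressed through the unit ①. We treat all forests whose history is generated by cyclically applied block rules. The class allows any dimension, any finite life cycle, periodic disasters, and pests that form fractal patterns. One algorithm decides which polynomial identities between counts at ① follow from the Infinite Unit Axiom. It also decides whether a count has a closed expression in ①, and finds the expression when there is one. For inequalities no such algorithm exists. The main tool is a new theorem: a $k$-regular sequence of rank at most $d$ that vanishes on the multiples of some integer vanishes on the multiples of an explicit integer depending only on $k$ and $d$. The method also decides whether an arbitrary automatic sequence has a constant arithmetic subsequence, a problem left open by Durand and Goyheneche.

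## 1. Introduction

A classical fractal is built by repeating one rule. A plant passes through seasons, and a model of its growth needs several rules applied in turn. Sergeyev [1] called the resulting objects *blinking fractals*. In [2] he used them to describe a row of biennial trees, and calculated the numbers of trees and branches at infinite steps written with the numeral ① (*grossone*). He proposed longer life cycles, more complex plants, pests and disasters as subjects for further work.

Related calculations exist for Sierpinski's carpet and Menger's sponge [3], percolation [4] and Koch's snowflake [5]; see the survey [6]. The usual procedure is to find a formula for step $n$ of a particular model and substitute an infinite number for $n$. It gives no answer when no formula is available, which happens as soon as a simple pest is added to the forest of [2]. Some quantities then still have a definite expression at ①, while others have none.

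This paper gives an algorithm that separates the two cases for a whole class of models (Theorem 3). It also shows that the algorithm cannot be extended from identities to inequalities (Theorem 4).

The counts in our models are $k$-regular sequences in the sense of Allouche and Shallit [7]. The central problem is to recognize whether such a sequence vanishes on all multiples of some *unknown* integer. For a given integer this is linear algebra. On the other hand, the existence of a single zero is undecidable [7], as are many other properties [8]. Theorem 1 provides one modulus that suffices for all sequences of a given base and rank. To our knowledge, no such bound was known.

The closest work is that of Durand and Goyheneche [9]. They decided whether a *uniformly recurrent* automatic sequence is constant on some arithmetic progression, and left the problem open for other automatic sequences (their Question 2). Theorem 2 removes the recurrence hypothesis.

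Several ideas in the proof have predecessors. Roots of unity are removed as in the treatment of linear recurrences by Berstel and Mignotte [10]. The distinction between commuting and non-commuting cycles is familiar from sparse regular languages [11]. The connection between automata and the affine group of Section 3 is used in [12]. Our algebra $E(1)$ is a linear counterpart of the group kernel of a finite monoid (see [13]). It allows us to argue with paths in a graph although the contributions of different paths may cancel.

Section 2 describes the models and the meaning of a statement about ①. Section 3 proves the results on regular and automatic sequences, which do not involve ①. Section 4 applies them to forests, and Section 5 contains final remarks.

## 2. Blinking forests and the infinite unit

Write $\mathbb N_0=\{0,1,2,\dots\}$. According to the Infinite Unit Axiom [2, 6], the number ① obeys ordinary arithmetic, exceeds every finite integer, and is divisible by every finite positive integer.

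Let $\Phi(n)$ be a property of positive integers. We call $\Phi(①)$ **forced** if there is an $M\ge1$ such that $\Phi(n)$ holds for all positive multiples $n$ of $M$. We call it **determined** if it or its negation is forced. Replacing ① by $①/q$, with $q$ finite, does not change which properties are forced.

For arithmetical $\Phi$, being forced is the same as being derivable from the true sentences of arithmetic and the axioms $①>m$ and $m\mid ①$ for $m=1,2,\dots$. Indeed, a derivation uses finitely many of these axioms, and all positive multiples of a suitable $M$ satisfy them. The converse is immediate. Formal treatments of ① can be found in [14, 15]; we need only the definition above.

Now let $\sigma_1,\dots,\sigma_p$ be rules, where $\sigma_i$ replaces every figure of a finite alphabet by a cube of figures of side $k_i$. Apply them cyclically, and put $k=k_1\cdots k_p\ge2$. If the initial figure reappears in the corner after a full cycle, the successive cycles converge to an array on $\mathbb N_0^m$.

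The recolourings of these arrays are exactly the *$k$-automatic* arrays, whose entries a finite automaton computes from the base-$k$ digits of the coordinates. Equivalently, their colour classes are first-order definable from addition and the function "largest power of $k$ dividing $n$". These equivalences are effective [16]. We call such sets *$k$-definable*, and extend the term to subsets of $\mathbb Z^m$ by treating each orthant separately.

**Definition.** A *blinking forest* with base $k$ assigns a state $F(t,x)$ from a finite set to each observation $t\in\mathbb N_0$ and site $x\in\mathbb Z^D$. Each state must occupy a $k$-definable set, and the sites with $\|x\|_\infty>C(t+1)$ must be empty, for a given constant $C$. A *characteristic* is a function
$$f(t)=\#\{y\in\mathbb Z^m:(t,y)\in R\},$$
where $R$ is $k$-definable and $\|y\|_\infty\le C(t+1)$ on $R$, again for a given $C$.

The definition of $R$ may refer to $F$. Thus characteristics include the numbers of trees of each kind, of branches, of neighbouring pairs of infested trees, and of deaths up to time $t$. The case $m=0$ gives indicators of properties, such as "the leaves at site $t/8$ are yellow at time $t$".

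**Example 1 (life cycles, dispersal and disasters).** Take finitely many types, recording species, age and shape, and a finite initial population. A finite table lists the pairs $(\tau',a)$ such that type $\tau$ at $(t,x)$ produces type $\tau'$ at $(t+1,x+a)$. The table may depend periodically on $t$ and $x$, which allows seasons, barren ground and recurring disasters. The state of a site is the set of types present there.

The points occupied by a type are obtained by summing the vectors $(1,a)$ along paths in a finite graph. By Parikh's theorem [17] they form an effectively semilinear set. Hence this is a blinking forest in every base. The model of [2] is the case of one dimension, four seasons, two ages, and seeds falling at distance one. □

**Example 2 (pests).** Let $p$ be prime, and let the state $u(t,x)\in\mathbb F_p^r$ of a pest evolve from finite initial data by
$$u(t+1,x)=\sum_a B_a\,u(t,x-a).$$
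The sum is finite, and the matrices $B_a$ may depend periodically on $t$. After a linear change of coordinates, the generating series of $u$ is a rational power series over $\mathbb F_p$. Its coefficients are $p$-automatic by the Christol–Salon theorem (see [16]). Superimposing $u$ on Example 1 gives a blinking forest with base $p$. □

For a word $w$ over $\{0,\dots,k-1\}$, let $|w|$ be its length and $[w]$ its value in base $k$, with the most significant digit first. A sequence $f:\mathbb N_0\to\mathbb Q$ is *$k$-regular of rank at most $d$* if
$$f([w])=\lambda\,\mu(w)\,\gamma\qquad\text{for all words }w. \tag{1}$$
Here $\lambda$ is a rational row, $\gamma$ is a rational column, and $\mu$ is a morphism from words to rational $d\times d$ matrices. Polynomials and rational-valued automatic sequences are regular, and the class is effectively closed under sums and products [7]. The next lemma is a form of the counting principle of [18].

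**Lemma 1.** *Every characteristic is $k$-regular, and a representation (1) can be computed.*

*Proof.* By separating signs we may assume $y\in\mathbb N_0^m$. Take a deterministic automaton for $R$ that allows leading zeros. Let $\mu(a)_{ij}$ count the digit vectors $b$ for which $(a,b)$ leads from state $i$ to state $j$. Choose $c$ with $k^c>C$. If $[w]=t$, every $y$ to be counted has at most $|w|+c$ digits. Hence $f([w])=\lambda_0\mu(0)^c\mu(w)\gamma$, where $\lambda_0$ and $\gamma$ indicate the initial and accepting states. □

## 3. Quantitative analysis along arithmetic progressions

Vanishing on a *given* residue class is easy to test. The spaces
$$U_r=\operatorname{span}\{\lambda\mu(w):[w]\equiv r \bmod M\},\qquad r\in\mathbb Z/M\mathbb Z, \tag{2}$$
form the least family with $\lambda\in U_0$ and $U_r\mu(a)\subseteq U_{kr+a}$. Their total dimension is at most $dM$, so iteration computes them. The sequence vanishes on the class $r$ exactly when $U_r\gamma=0$.

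To deal with an unknown modulus, put
$$N=\operatorname{lcm}(1,\dots,2d^2),\qquad P=18d^4N^2,$$
$$M_1=N\operatorname{lcm}(1,\dots,k^{3d}),\qquad M_2=k^P-1,\qquad M(k,d)=k^dM_1M_2 .$$
We also use $Q=\operatorname{lcm}(k-1,k^2-1,\dots,k^d-1)\le k^{d^2}$.

**Theorem 1.** *Let $f$ be $k$-regular of rank at most $d$. If $f$ vanishes on $M\mathbb N_0$ for some $M\ge1$, then it vanishes on $M(k,d)\,\mathbb N_0$.*

The proof requires four lemmas. Let $G$ be the group of maps $x\mapsto k^mx+b$, written $(m,b)$, with $m\in\mathbb Z$ and $b\in\mathbb Z[1/k]$. We compose from left to right:
$$(m,b)(m',b')=(m+m',\,k^{m'}b+b').$$
Call $b$ the *value* of $(m,b)$. The map $w\mapsto\langle w\rangle=(|w|,[w])$ respects products.

A modulus is *admissible* if it is coprime to $k$. For admissible $M$, the group $G$ acts on $\mathbb Z/M\mathbb Z$. Write $g\equiv_M g'$ when $g$ and $g'$ act identically. Define spaces of matrices
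$$E_M(g)=\operatorname{span}\{\mu(w):\langle w\rangle\equiv_M g\},\qquad E(g)=\bigcap_{M\text{ admissible}}E_M(g).$$
Clearly $\mu(w)\in E(\langle w\rangle)$ and $E(g)E(h)\subseteq E(gh)$. In particular, $E(1)$ is an algebra containing the identity matrix $I$. The definition also gives the following principle.

> **(W)** If $X\in E((m,b))$ and $\lambda X\gamma\ne0$, then for every admissible $M$ there is an $n'\ge0$ with $n'\equiv b\pmod M$ and $f(n')\ne0$.

For a matrix $X$ acting on rows, write $\mathbb Q^d=V_0\oplus V_1$, where $X$ is nilpotent on $V_0$ and invertible on $V_1$. Let $\pi_X$ be the projection onto $V_1$ along $V_0$. Let $X^-$ be zero on $V_0$ and inverse to $X$ on $V_1$.

**Lemma 2.** *If $X\in E(g)$, then $X^-\in E(g^{-1})$ and $\pi_X\in E(g^{Nj})$ for every $j\in\mathbb Z$. Both $X^-$ and $\pi_X$ are linear combinations of positive powers of $X$.*

*Proof.* By the Cayley–Hamilton theorem, every invertible matrix $Z$ satisfies
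$$Z^{-1}\in\mathbb Q[Z]=\operatorname{span}\{Z^i:i\ge i_0\}\qquad\text{for every }i_0\ge0. \tag{3}$$
Fix an admissible $M$, choose $L\ge1$ with $g^L\equiv_M1$, and let $Y=X|_{V_1}$. By (3) with $Z=Y^L$, the map $Y^{-1}$ is a combination of powers $Y^{Li-1}$ with exponents at least $d$. The same combination of the $X^{Li-1}$ vanishes on $V_0$, so it equals $X^-$. All its terms belong to $E_M(g^{-1})$.

Suppose that a ratio of two eigenvalues of $Y$ is a root of unity of order $q$. It has degree at most $d^2$, so $\varphi(q)\le d^2$. Every prime power dividing $q$ is at most $2\varphi(q)$, and therefore $q\mid N$.

It follows that distinct eigenvalues of $Y^N$ have distinct $L$-th powers. In characteristic zero, taking a positive power preserves the sizes of invertible Jordan blocks. Thus $Y^N$ and $Y^{NL}$ have minimal polynomials of equal degree, and $\mathbb Q[Y^N]=\mathbb Q[Y^{NL}]$.

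By (3), $Y^{-Nj}$ is a combination of arbitrarily high powers of $Y^{NL}$. Hence $\pi_X$ is a combination of high powers $X^{Nj+NLi}$, all of which lie in $E_M(g^{Nj})$. Since $M$ was arbitrary, the lemma follows. □

Write $I=\sum_i e_i$ with as many nonzero, pairwise orthogonal idempotents $e_i\in E(1)$ as possible. Their ranks $d_i$ add up to $d$.

If $X\in e_iE(g)e_i$, Lemma 2 puts $\pi_X$ in $e_iE(1)e_i$. Then $\pi_X$ is $0$ or $e_i$, since otherwise $e_i=\pi_X+(e_i-\pi_X)$ would refine the decomposition. Consequently, either $X$ is nilpotent, or
$$XX^-=X^-X=e_i,\qquad X^-\in e_iE(g^{-1})e_i,\qquad e_i\in E(g^{Nj})\ \text{ for all }j\in\mathbb Z. \tag{4}$$

Form a graph whose vertices are the indices $i$; there are at most $d$ of them. For all $i,j$ and each digit $a$, draw an edge from $i$ to $j$ with label $a$ and matrix $X=e_i\mu(a)e_j$. The matrix of a path is the product along its edges, and the empty path at $i$ has matrix $e_i$. An edge is *reversible* if some $X'\in e_jE(\langle a\rangle^{-1})e_i$ satisfies $XX'=e_i$ and $X'X=e_j$.

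**Lemma 3.** *A path with nonzero matrix traverses irreversible edges at most $d$ times.*

*Proof.* Consider a closed path at $i$ that begins with an edge $X$ to $j$, labelled $a$. Let $Y$ be the matrix of the rest of the path. If $XY$ is not nilpotent, then $X'=Y(XY)^-$ lies in $e_jE(\langle a\rangle^{-1})e_i$ and $XX'=e_i$. The product $X'X$ is a nonzero idempotent of $e_jE(1)e_j$, so it equals $e_j$. Thus a closed path that begins with an irreversible edge has a nilpotent matrix.

The nilpotent members of $\bigcup_g e_iE(g)e_i$ form a semigroup. Indeed, a product of two of them is singular on $\mathbb Q^de_i$, so it cannot satisfy (4). Levitzki's theorem [19] states that a semigroup of nilpotent matrices is simultaneously strictly triangularizable. Any product of $d_i$ of these matrices is therefore zero.

If a path left $i$ by an irreversible edge $d_i+1$ times, its matrix would contain such a product as a factor. The total number of irreversible steps is thus at most $\sum_i d_i=d$. □

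A *circuit* is a nonempty closed path of reversible edges. Call a vertex $i$ *free* if $e_i\in E((0,M_1j))$ for all $j\in\mathbb Z$. For rational $\xi$, put
$$h_\xi(m)=\bigl(m,\ \xi(k^m-1)\bigr).$$
This is the affine map with slope $k^m$ that fixes $-\xi$, so $h_\xi(m)h_\xi(m')=h_\xi(m+m')$.

**Lemma 4.** *Suppose that $i$ lies on a circuit and is not free. Then there is a $\xi\in[0,1]$ with $Q\xi\in\mathbb Z$ such that:*

1. *every circuit at $i$, with label $z$, has $\langle z\rangle=h_\xi(|z|)$;*
2. *$e_i\in E(h_\xi(N^2j))$ for all $j\in\mathbb Z$.*

*Proof.* The matrix of a circuit at $i$ is invertible on $\mathbb Q^de_i$, so (4) applies to it. Let $z$ label a shortest circuit at $i$, of length $\ell\le d$, and put $\xi=[z]/(k^\ell-1)$. Then $\langle z\rangle=h_\xi(\ell)$. Since $\ell\mid N$, the second assertion follows from (4).

Suppose that a circuit at $i$ of length less than $2d$ has a label $z'$ that moves $-\xi$. As $-\xi$ is the only fixed point of $\langle z\rangle$, the maps $\langle z\rangle$ and $\langle z'\rangle$ do not commute. Hence
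$$\langle z'z\rangle^{-1}\langle zz'\rangle=(0,c),\qquad c=[zz']-[z'z],\qquad 0<|c|<k^{3d}.$$
If $Z,Z'$ are the matrices of the two circuits, then $(Z'Z)^-ZZ'$ is a non-nilpotent element of $e_iE((0,c))e_i$. Since $Nc\mid M_1$, (4) shows that $i$ is free, a contradiction. So all circuits at $i$ of length less than $2d$ fix $-\xi$.

For each vertex $j$ on a circuit at $i$, choose reversible paths from $i$ to $j$ and from $j$ to $i$, each of length less than $d$. Call their labels $p_j$ and $q_j$, and take both empty for $j=i$. If a reversible edge labelled $a$ leads from one such vertex $j$ to another $j'$, then $\langle p_jaq_{j'}\rangle$ and $\langle p_{j'}q_{j'}\rangle$ both fix $-\xi$. Thus $\langle p_ja\rangle$ and $\langle p_{j'}\rangle$ agree at $-\xi$. Induction along any circuit at $i$ now shows that it fixes $-\xi$. □

**Lemma 5.** *If $f(n)\ne0$, at least one of the following holds.*

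**(A)** *For every integer $r\equiv n\pmod{M_1}$ and every admissible $M$, there is an $n'\equiv r\pmod M$ with $f(n')\ne0$.*

**(B)** *There is an expression*
$$n=\sum_{j=0}^q c_jk^{m_j},\qquad q<3d^2,\quad Qc_j\in\mathbb Z,\quad |c_j|\le k^{2d^2},\quad m_j\in\mathbb N_0,\quad m_q=0, \tag{5}$$
*with the following property. For any integers $m_j'\equiv m_j\pmod{N^2}$ with $m'_q=0$, the number $b=\sum_jc_jk^{m'_j}$ lies in $\mathbb Z[1/k]$, and for every admissible $M$ there is an $n'\equiv b\pmod M$ with $f(n')\neq0$.*

*Proof.* Choose a nonempty word $w$ with $[w]=n$. In (1), insert $I=\sum e_i$ before, between and after its letters. Some term of the expansion is nonzero. It gives a path labelled $w$ whose matrix $X$ satisfies $\lambda X\gamma\ne0$.

Suppose first that the path visits a free vertex $i$, and write $w=w_1w_2$ at that visit. Inserting $e_i$ there leaves $X$ unchanged, so
$$X\in E\bigl(\langle w_1\rangle(0,M_1j)\langle w_2\rangle\bigr)\qquad\text{for all }j\in\mathbb Z.$$
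This group element has value $n+k^{|w_2|}M_1j$. Since $k$ is invertible modulo $M$, some $j$ makes the value congruent to $r$. Then (W) gives (A).

Suppose now that no visited vertex is free. By Lemma 3, deleting the irreversible steps leaves at most $d+1$ segments. In each segment, go from the first vertex to its last occurrence in the segment, take one more edge, and repeat. This splits the segment into at most $d$ circuits and at most $d-1$ other edges. Therefore
$$w=y_0z_1y_1\cdots z_qy_q,\qquad q\le d(d+1)<3d^2,\qquad \sum_j|y_j|\le d^2+d-1\le2d^2,$$
where each $z_j$ labels a circuit. Lemma 4 gives $\langle z_j\rangle=h_{\xi_j}(|z_j|)$. Put $\xi_0=\xi_{q+1}=0$ and
$$c_j=[y_j]+\xi_{j+1}-\xi_jk^{|y_j|}.$$
Then $Qc_j\in\mathbb Z$ and $|c_j|\le k^{|y_j|}$. For any integers $\ell_j$, direct multiplication shows that
$$\langle y_0\rangle h_{\xi_1}(\ell_1)\langle y_1\rangle\cdots h_{\xi_q}(\ell_q)\langle y_q\rangle\quad\text{has value}\quad\sum_{j=0}^qc_j\,k^{\sum_{i>j}(\ell_i+|y_i|)}. \tag{6}$$
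The choice $\ell_j=|z_j|$ gives (5).

Given the $m'_j$, choose instead $\ell_j=m'_{j-1}-m'_j-|y_j|$, so that $\ell_j\equiv|z_j|\pmod{N^2}$. Insert after each circuit the idempotent of its base vertex. This leaves $X$ unchanged. By Lemma 4, the product $g$ in (6) belongs to $G$, and $X\in E(g)$. The value of $g$ is $b$, so (W) gives (B). □

*Proof of Theorem 1.* Let $M'$ be the largest admissible divisor of $M$. If $M'\mid n$, then $f(k^jn)=0$ for all large $j$. The matrix $\mu(0)^d$ vanishes on the nilpotent part of $\mu(0)$, so by (3) it is a combination of arbitrarily high powers of $\mu(0)$. Hence the sequence $\tilde f(n)=f(k^dn)$ vanishes on $M'\mathbb N_0$. It has the representation $(\lambda,\mu,\mu(0)^d\gamma)$ of dimension $d$.

Assume that $M_1M_2\mid n$ and $\tilde f(n)\ne0$, and apply Lemma 5 to $\tilde f$. Alternative (A), with $r=0$ and modulus $M'$, is impossible. So (B) holds.

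The residues of $m_0,\dots,m_q$ on the circle $\mathbb Z/P\mathbb Z$ leave a gap of length at least $P/(3d^2)\ge6d^2$. Cutting the circle there gives representatives $m'_j\equiv m_j\pmod P$ in an interval of length $P-6d^2$. After a common shift by a multiple of $P$ we have $m'_q=0$. Put $m=\min_j m'_j$ and
$$S=\sum_j(Qc_j)\,k^{m'_j-m}\in\mathbb Z.$$
Since $k^P\equiv1\pmod{M_2}$, we have $S\equiv k^{-m}Qn\equiv0\pmod{M_2}$. On the other hand,
$$|S|\le3d^2\,k^{3d^2}\,k^{P-6d^2}\le\tfrac38k^P<M_2.$$
Thus $S=0$, that is, $\sum_jc_jk^{m'_j}=0$. Since $N^2\mid P$, (B) supplies a multiple of $M'$ at which $\tilde f$ is nonzero. This contradiction shows that $\tilde f$ vanishes on $M_1M_2\mathbb N_0$, as required. □

For automatic sequences, the starting point of the progression may be unknown as well.

**Theorem 2.** *Let $y$ be a coding of a one-sided or two-sided fixed point of a substitution of constant length $k$. It is decidable whether $y$ is constant on some infinite arithmetic progression. In the two-sided case, a progression means a full residue class.*

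*Proof.* Treat each letter $c$ in turn. Put $f(n)=0$ if $y_n=c$ and $f(n)=1$ otherwise. In the one-sided case, put $f(n)=0$ for $n<0$. A one-sided progression contains all nonnegative members of some residue class. So in both cases we must decide whether $f$ vanishes on a residue class of $\mathbb Z$.

Let $\mathcal K$ be the set of functions $n\mapsto f(k^jn+r_0)$ with $j\ge0$ and $0\le r_0<k^j$. This set is finite and computable, because the letter of the fixed point at $kn+a$ is a known function of $a$ and the letter at $n$. For $g\in\mathcal K$, the sequences $(g(n))_{n\ge0}$ and $(g(-n))_{n\ge0}$ are automatic. Compute a common bound $d$ for their ranks, and choose $T\ge1$ with
$$k^T-1>2M_1Q\,\bigl(3k^{3d^2}T\bigr)^{3d^2}. \tag{7}$$
We claim that $f$ vanishes on a residue class if and only if some $g\in\mathcal K$ vanishes on a class modulo $M_1(k^T-1)$. The latter condition can be tested by (2), and it clearly implies the former.

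Conversely, let $f$ vanish on a class. Refine its modulus to the form $k^jM'$ with $M'$ admissible. Then some $g\in\mathcal K$ vanishes on a class $r$ modulo $M'$. If $n\equiv r\pmod{M_1}$ and $g(n)\ne0$, apply Lemma 5 to $|n|$ and the appropriate half of $g$. Alternative (A) is impossible, so $|n|$ has the form (5).

Modulo $k^T-1$, each term $Qc_jk^{m_j}$ has at most $3k^{3d^2}T$ possible values, and each residue of $Qn$ comes from at most $Q$ residues of $n$. Allowing for the sign, these $n$ occupy at most $2Q(3k^{3d^2}T)^{3d^2}$ classes modulo $k^T-1$. The class $r$ modulo $M_1$ meets at least $(k^T-1)/M_1$ classes modulo $k^T-1$. By (7), $g$ vanishes on one of these intersections, which proves the claim. □

## 4. The growth of blinking forests and its analysis at infinity

A *numeral* will mean an expression $H(①)$ built from real constants and ① by arithmetic operations, exponentials and logarithms, with $H(t)$ defined for all large real $t$. Examples are $2^{①/2}$, $①^{①}$ and the positional records $\sum c_i①^{p_i}$ of [6]. We say that $f(①)$ *has a numeral* if $f(①)=H(①)$ is forced for some such $H$.

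**Theorem 3.** *Given characteristics $f_1,\dots,f_r$ of blinking forests with a common base, an algorithm does the following.*

1. *For any $\delta$, it computes a basis of the space of rational polynomials $\Pi$ of degree at most $\delta$ for which $\Pi(①,f_1(①),\dots,f_r(①))=0$ is forced. In particular, it decides whether a given polynomial identity is forced.*
2. *It decides whether $f_i(①)$ has a numeral, and finds one if so. The numeral can always be taken to be a polynomial in ① with rational coefficients.*

*Proof.* (1) Consider the sequences $t\mapsto\Pi(t,f_1(t),\dots,f_r(t))$, with the value at $t=0$ changed to zero. By Lemma 1, each monomial of degree at most $\delta$ gives a regular sequence. The direct sum of their representations has a computable dimension $d$. It represents all the sequences under consideration, and only its column $\gamma_\Pi$ depends on $\Pi$. This dependence is linear.

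By Theorem 1, the identity is forced exactly when its sequence vanishes on $M(k,d)\mathbb N_0$. Compute $U_0$ in (2) for this modulus. The required polynomials are the solutions of the linear system $U_0\gamma_\Pi=0$.

(2) By the definition of a characteristic, $f_i(t)=O(t^m)$ for a known $m$. Suppose that $f_i=H$ on the positive multiples of $M$. By Hardy's theorem on logarithmico-exponential functions [20], every derivative of $H$ is eventually monotone. So $H^{(m+1)}(t)$ has a finite or infinite limit. A nonzero limit would give $|H(t)|\ge ct^{m+1}$ for some $c>0$ and all large $t$. The limit is therefore zero.

It follows that the $(m+1)$-st difference of $n\mapsto f_i(Mn)$ tends to zero. This difference is an integer, so it is eventually zero. Hence $f_i$ agrees on all large multiples of $M$ with a rational polynomial $p$ of degree at most $m$. It remains to search the space from part (1), with $\delta=\max(m,1)$, for an identity $f_i(①)-p(①)=0$. This is linear algebra. □

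Applied to indicators, Theorem 3 decides whether a $k$-definable property of the observation ① is determined. The colour of the leaves at a specified finite or infinite site is one such property.

Exponentially growing or shrinking quantities, such as the numbers and sizes of the squares and circles in [2], can be included too. Let $\beta_1>\dots>\beta_l>0$, and let the $g_j$ be integer polynomials in characteristics. Then $\sum_j\beta_j^{①}g_j(①)=0$ is forced exactly when every $g_j(①)=0$ is forced. Indeed, the $g_j$ grow at most polynomially, so the identity makes the integer $g_1(t)$ tend to zero along the multiples of some $M$. One then proceeds by induction.

**Example 3 (the forest of [2]).** Plant the first two trees at $\pm1$. In year $n$ the young trees stand at $-n,-n+2,\dots,n$. For $n\ge2$, the $n$ old trees stand between them. In the last year $\nu=①/4$ there are $①/2+1$ trees, as found in [2].

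In summer a young tree has 3 branches and an old tree has 12. The forest then has $3(n+1)+12n=15n+3$ branches, which is $15①/4+3$ in year $\nu$. The formula $12n+3$ printed in [2] omits the three large branches of each old tree. □

**Example 4 (the same forest with a pest).** Let both initial trees be infested. A seedling is infested when exactly one of its neighbouring parent trees is. The young tree at $2j-n$ in year $n$ is then infested exactly when $\binom nj$ is odd, that is, when $j$ and $n-j$ have no binary one in common. The number of infested young trees is $A(n)=2^{s(n)}$, where $s(n)$ is the binary digit sum.

*The quantity $A(\nu)$ has no numeral.* A polynomial agreeing with $A$ on the multiples of $M$ would satisfy $p(2n)=p(n)$, so it would be constant. However, $A(M(2^i+1))=A(M)^2\ne A(M)$ when $2^i>M$.

*Exact identities still hold.* Let $J(n)$ count the pairs of consecutive young trees that are both infested. Then $J(2n)=0$ and $J(4n+1)=A(n)$. Thus $J(\nu/2)=0$ and $J(\nu/2+1)=A(\nu)$ are forced.

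*The tree with $j=\nu/4$ is forced to be healthy,* because $m$ and $3m$ share their lowest binary one.

*The health of the tree with $j=\nu/3$ is not determined.* The number $\binom{3m}m$ is odd exactly when $m$ has no two adjacent binary ones. Every $M$ has a positive multiple of this kind, namely the difference of two numbers $1+4+\dots+4^i$ that are congruent modulo $M$. Every $M$ also has a multiple whose binary expansion begins with $11$. □

The next theorem marks the limits of any general method. The dimension of the forest is part of the input.

**Theorem 4.** *Fix $k\ge2$, and let $f_+$ and $f_-$ count two kinds of trees in a given blinking forest with base $k$. Each of the following questions is undecidable.*

1. *Is $f_+(①)>f_-(①)$ forced?*
2. *Is $f_+(①)\ne f_-(①)$ forced?*
3. *Is $f_+(①-b)=f_-(①-b)$ forced for some finite $b\ge0$?*

*Proof.* It is undecidable whether some product of given integer $3\times3$ matrices $A_1,\dots,A_m$ is zero [21]. Choose a power $K>m$ of $k$, and put $A_a=I$ for all other base-$K$ digits, including $0$. Let $f(t)$ be the sum of the squares of the entries of the matrix product along the base-$K$ expansion of $t$. It has a representation with $\mu(a)=A_a\otimes A_a$, in which $\lambda$ and $\gamma$ indicate the indices $(i,i)$.

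If no product is zero, then $f>0$ everywhere. Otherwise the product along some word $v$ of nonzero digits is zero, and $f$ vanishes at every number whose expansion contains $v$. The numbers ending in $v$ fill a residue class. The numbers beginning with $v$ contain arbitrarily long intervals, and hence a positive multiple of every integer. So it suffices to construct a forest with $f_+(t)-f_-(t)=f(t)$ for $t\ge1$.

Draw $|\mu(a)_{uu'}|$ edges labelled $a$ from index $u$ to index $u'$, each carrying the sign of that entry. Give the edges distinct codes in $\{0,\dots,K-1\}^D$, with $D$ large enough. Consider the paths that are labelled by the expansion of $t$ without leading zeros, and that begin and end at indices of the form $(i,i)$. The codes along such a path are the digits of a site $x$ with $\|x\|_\infty\le Kt$, and different paths give different sites.

At time $t$, place at $x$ a tree whose kind is the product of the signs along the path. A finite automaton recognizes these trees in base $K$, and hence in base $k$. This is a blinking forest with $f_+-f_-=f$ for $t\ge1$. □

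The third question has a counterpart for states: is the state of a given finite site determined at $①-b$ for some finite $b$? By Theorem 2, this counterpart is decidable.

## 5. Concluding remarks

The calculations made in [2] for one forest extend to an algorithm for all blinking forests. It finds the forced polynomial identities of any given degree and recognizes the counts that have a numeral. Forced inequalities cannot be recognized algorithmically. Theorems 1 and 2 concern ordinary integers and do not depend on any interpretation of ①.

The algorithm is not efficient: for fixed $k$, our bound satisfies $\log\log M(k,d)=O(d^2)$. At least exponential growth in $d$ is unavoidable. For $k=2$, the indicator of $1\le s(n)<d$ has rank at most $d$. It vanishes on the multiples of $2^d-1$, because repeatedly replacing $a2^d+b$ by $a+b$, where $0\le b<2^d$, reduces any positive multiple to $2^d-1$ without increasing the digit sum. Any modulus $M$ that works has $s(M)\ge d$, so $M\ge2^d-1$. The gap between these bounds remains open.

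The pests of Example 2 do not affect reproduction. Models with such feedback are covered only when their history is still $k$-definable, and it would be useful to find biologically natural conditions that guarantee this.
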